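# A short proof that a branched surface without twisted curves fully carries a lamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zannad proved that a transversely oriented branched surface without twisted curves fully carries a lamination. His proof uses an infinite sequence of splittings. We give a direct construction. The hypothesis lets us assign disjoint intervals of heights to the branch curves. The sheets can then be glued by explicit interval maps, which are compatible at double points because their supports are disjoint.

## 1. Introduction

Gabai asked when a branched surface fully carries a lamination [GO, Problem 3.4]. Li [L] proved that laminar branched surfaces in closed orientable 3-manifolds do; his hypotheses exclude sink disks. Zannad [Z] found a different sufficient condition, which allows sink disks and requires no compactness or incompressibility.

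To state it, let $B$ be a branched surface with generic branch locus $L$, and let $N$ be a fibred neighbourhood of $B$. Suppose that $B$ is *transversely oriented* ("orientable" in [Z]), meaning that the fibres of $N$ are coherently oriented. At each double point, one strand of $L$ then lies under the other.

A *twisted curve* is a closed piecewise smooth curve immersed in $L$ that has at least one corner and, when suitably directed, passes at every corner from the lower strand of a double point to the upper strand.

**Theorem.** *Let $B$ be a transversely oriented branched surface in a 3-manifold $M$ without boundary. Neither need be compact. If $B$ has no twisted curve, then $B$ fully carries a lamination $\Lambda$.*

*More precisely, $N$ has a $C^\infty$ foliation, transverse to the fibres and tangent to the horizontal boundary, and $\Lambda$ is a closed union of its leaves that meets every fibre in a Cantor set.*

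**Previous proof.** The first assertion, for oriented $M$, is Zannad's theorem [Z, Theorem 0.5]. His is the only earlier proof I know. It adapts a splitting scheme of Oertel and Świątkowski [OS, §4] and has four parts:

1. It sets up an infinite sequence of splittings along the 1-skeleton of a cell decomposition.
2. It shows, by a reduction to simple twisted curves and an analysis of eight cases, that each splitting can be chosen to create no twisted curve.
3. It passes to an inverse limit.
4. It uses train tracks to show that the limit has trivial holonomy around each 2-cell.

**What is new.** The proof below needs none of these four parts. It uses only the local model of $N$, tubular neighbourhoods and partitions of unity. It also gives the smooth foliation in the second assertion, and it does not use an orientation of $M$.

**The idea.** Put a Cantor set of parallel sheets over every sector. Along a branch curve $c$, two stacks of sheets must be fitted into one, by a lower map $\ell_c$ and an upper map $u_c$. Where $c$ passes under a branch curve $d$, three stacks merge in two different orders. The two results agree on the bottom, middle and top stack, respectively, exactly when

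$$
\ell_d\,\ell_c=\ell_c,\qquad \ell_d\,u_c=u_c\,\ell_d,\qquad u_c\,u_d=u_d. \tag{$*$}
$$

These identities are automatic if $\ell_c$ and $u_c$ compress the interval only above and only below a height assigned to $c$, and $c$ is assigned a smaller height than $d$. The absence of twisted curves says precisely that such heights can be assigned.

Section 3 solves $(*)$, and Section 4 carries out the gluing inside $N$.

The use of Cantor sets of sheets, and of extension from vertices to edges to faces, is standard in this subject. Lemma 1 uses the classical argument of Cantor and Szpilrajn for embedding a countable order in the line. The maps in Lemma 2 are of the kind familiar from Thompson's groups.

## 2. The local model

Manifolds are Hausdorff and paracompact. We treat each component of $M$ separately, so we may assume that $M$ is second countable. As usual, $B$ and $N$ are closed subsets of $M$. Let $\pi:N\to B$ collapse the fibres. A lamination is *fully carried* if it lies in $N$, is transverse to the fibres, and meets every fibre.

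Put $I=[0,1]$. For subsets of $I$, write $V<W$ if every point of $V$ is smaller than every point of $W$.

We use the usual picture of $N$ in the following coordinate form. Every $p\in B$ has arbitrarily small open neighbourhoods $U$ with smooth coordinates $(x,y,z)$ that identify $\pi^{-1}(U)$ with $\mathbb R^2\times I$ minus neither, the first, or both of the *slots*

$$
\{x<0,\ z\in V\},\qquad \{y<0,\ z\in W\}.
$$

Here $V<W$ are open intervals whose closures are disjoint and lie in $(0,1)$. The fibres are the maximal vertical segments, oriented by $z$, and $\pi^{-1}(p)=\{(0,0)\}\times I$. We call this a *chart at $p$* with *domain* $U$.

The end walls of the slots form the vertical boundary of $N$ and project to $L$. Thus a chart at $p$ has no slot if $p\notin L$, two slots if $p$ is a double point, and one slot otherwise.

The locus $L$ is the image of an immersed 1-manifold, in which every double point has a lower and an upper preimage. The components of this 1-manifold are the *branch curves*. There are countably many, and each slot in a chart belongs to one of them.

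## 3. The gluing maps

Let $K\subset I$ be the middle-thirds Cantor set. A *triadic interval* is one of the closed intervals occurring at some stage of its construction.

**Lemma 1.** *One can assign a triadic interval $J_c$ to each branch curve $c$ so that $J_c<J_d$ whenever $c$ passes under $d$ at a double point.*

*Proof.* Let $\prec$ be the transitive closure of the relation "passes under". Suppose $c\prec c$. Then there are branch curves $c_i$ and double points $p_i$, indexed by $\mathbb Z/n$ with $n\ge1$, such that $c_i$ passes under $c_{i+1}$ at $p_i$. On $c_i$, join the upper preimage of $p_{i-1}$ to the lower preimage of $p_i$ by an arc; these two points are distinct. The arcs form a twisted curve, a contradiction. So $\prec$ is a strict partial order.

Enumerate the branch curves and choose disjoint intervals for them one at a time, respecting $\prec$. We maintain the condition that the first $n$ choices leave $n+1$ complementary intervals in $(0,1)$, each meeting $K$.

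Let $c$ be the next curve. If $a,b$ are earlier curves with $a\prec c\prec b$, then $J_a<J_b$. Hence some complementary interval lies above every earlier $J_a$ with $a\prec c$ and below every earlier $J_b$ with $c\prec b$. This interval is open and meets $K$, so it contains three disjoint triadic intervals. Let $J_c$ be the middle one. ∎

This is the only use of the hypothesis on twisted curves. Let $V_c=(c^-,c^+)$ be the open middle third of $J_c$. It is disjoint from $K$.

**Lemma 2.** *There are increasing $C^\infty$ diffeomorphisms*

$$
\ell_c:I\to[0,c^-],\qquad u_c:I\to[c^+,1]
$$

*such that $\ell_c$ is the identity below $J_c$, $u_c$ is the identity above $J_c$, and*

$$
\ell_c^{-1}(K)=u_c^{-1}(K)=K.
$$

*These maps satisfy $(*)$ whenever $J_c<J_d$.*

*Proof.* Let $P<Q$ be the first two triadic intervals of length $|J_c|/9$ in $J_c$, so that $\max Q=c^-$. Cover $K\cap[\min Q,1]$ by its triadic intervals of length $|Q|$, and say there are $m$ of them. Cover $K\cap Q$ by $m$ disjoint triadic intervals as well, by starting from $Q$ and removing a middle third $m-1$ times.

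Let $\ell_c$ be the identity on $[0,\max P]$, and let it map the first family of intervals affinely and in order onto the second. Interpolate smoothly, with positive derivative, across the finitely many remaining gaps. Define $u_c$ symmetrically.

If $J_c<J_d$, choose a point $s$ between them. Then $\ell_d$ fixes $[0,s]$ pointwise and maps $[s,1]$ into itself. Likewise $u_c$ fixes $[s,1]$ pointwise and maps $[0,s]$ into itself. So these two maps commute. The other two identities hold because $\ell_c(I)\subset[0,s]$ and $u_d(I)\subset[s,1]$. ∎

## 4. The lamination

Call a chart *adapted* if each slot has height range $V_c$, where $c$ is its branch curve. By Lemma 1 these ranges are in the correct order at every double point. So any chart becomes adapted after reparametrizing $z$.

In an adapted chart, assign to each fibre $F$ a diffeomorphism $g_F$ from $I$ onto $z(F)$ as follows. The last three columns occur only in a chart at a double point, where $c$ passes under $d$.

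| $z(F)$ | $[0,1]$ | $[0,c^-]$ | $[c^+,1]$ | $[0,d^-]$ | $[d^+,1]$ | $[c^+,d^-]$ |
|---|---|---|---|---|---|---|
| $g_F$ | $\mathrm{id}$ | $\ell_c$ | $u_c$ | $\ell_d$ | $u_d$ | $\ell_du_c=u_c\ell_d$ |

The chart *induces* a function $t$, defined by

$$
z=g_F(t)\quad\text{on each fibre }F.
$$

Thus $t$ identifies every fibre with $I$. It is smooth off $\pi^{-1}(L)$, and across $\pi^{-1}(L)$ it jumps by the gluing maps.

Call a function *standard at $p$* if, over a neighbourhood of $p$, it is induced by an adapted chart at $p$.

**Lemma 3.** *A function that is standard at $p$ is standard at all points near $p$.*

*Proof.* Let $t$ be induced by an adapted chart $(x,y,z)$ at $p$, and let $q\ne p$ lie in its domain. We give the third coordinate $z'$ of an adapted chart at $q$ that induces $t$. The first two coordinates are obtained from $x,y$ by restricting, recentring, rescaling and possibly interchanging them.

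If $q\notin L$, take $z'=t$. If $q\in L$ and its fibre has height range $[0,1]$, take $z'=z$. Otherwise $p$ is a double point, with $c$ under $d$, and $q$ lies on one of two half-edges.

*The half-edge of $c$ where $y<0$.* The fibre over $q$ has range $[0,d^-]$. Take $z'=\ell_d^{-1}(z)$, which is adapted because $\ell_d$ fixes $J_c$ pointwise. On the three kinds of nearby fibres,

$$
z=\ell_d(t),\quad \ell_c(t),\quad \ell_du_c(t).
$$

By $(*)$, these become $z'=t,\ \ell_c(t),\ u_c(t)$, as required.

*The half-edge of $d$ where $x<0$.* The fibre over $q$ has range $[c^+,1]$. Take $z'=u_c^{-1}(z)$, which is adapted because $u_c$ fixes $J_d$ pointwise. On the nearby fibres,

$$
z=u_c(t),\quad u_c\ell_d(t),\quad u_d(t).
$$

By $(*)$, these become $z'=t,\ \ell_d(t),\ u_d(t)$. ∎

**Lemma 4.** *There is a function $t:N\to I$ that is standard at every point of $B$.*

*Proof.* Call $z$ a *height function at $p$* if, near $\pi^{-1}(p)$, it is the third coordinate of an adapted chart at $p$. Equivalently, in a small chart at $p$:

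- $z$ is smooth, with positive derivative along the fibres;
- $z$ equals $0$ on the bottom and $1$ on the top;
- $z$ equals $c^-$ on the floor and $c^+$ on the ceiling of each slot, where $c$ is the branch curve of that slot.

These conditions are convex. They are preserved by averaging with a smooth partition of unity that is constant on fibres. Such partitions exist subordinate to any open cover in $B$: use bump functions of $(x,y)$ in charts. We now define $t$ in three steps.

*Double points.* The set $D$ of double points is closed and discrete. Choose adapted charts at its points with disjoint domains. By Lemma 3, they induce a function $t_0$ that is standard over an open set $U_0\supset D$. Fix a closed neighbourhood $A\subset U_0$ of $D$.

*Edges.* The edges are the components of $L\setminus D$. Choose disjoint open tubular neighbourhoods of them in $B\setminus D$, and let $T$ be their union. Over the neighbourhood of an edge of $c$, each fibre is either unsplit, below the slot, or above the slot. The transverse orientation makes this unambiguous even along a closed edge. Put $g=\mathrm{id}$, $\ell_c$ or $u_c$ accordingly. By definition, a function $t$ is standard at a point of the edge exactly when $g(t)$ is a height function there.

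In particular, $g(t_0)$ is defined over $U_0\cap T$ and is a height function at every edge point in $U_0$. Cover $L\setminus U_0$ by adapted charts at its points, with domains in $T\setminus A$. Average their height functions and $g(t_0)$ using a partition of unity. The result $z$ is a height function at every point of $L\setminus D$, and it equals $g(t_0)$ over $A\cap T$.

Hence $g^{-1}(z)$ near the edges and $t_0$ over the interior of $A$ fit together to give a function $t_1$. It is standard at every point of $L$. By Lemma 3, it is standard over an open set $U_1\supset L$.

*Sectors.* At a point of $B\setminus L$, being standard is the same as being a height function. Cover $B\setminus U_1$ by charts whose domains miss a fixed closed neighbourhood of $L$ contained in $U_1$. Average their height functions and $t_1$ using a partition of unity. The result $t$ equals $t_1$ near $L$ and is a height function at every point off $L$. So it is standard everywhere. ∎

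**Proof of the Theorem.** Take $t$ from Lemma 4 and put

$$
\Lambda=t^{-1}(K).
$$

Cover $N$ by adapted charts that induce $t$. In each of them, $\ker dz=\ker dt$ off $\pi^{-1}(L)$. The plane fields $\ker dz$ of two charts therefore agree on a dense subset of their overlap, and hence on all of it. So the level sets of the functions $z$ define a smooth foliation of $N$, transverse to the fibres and tangent to the horizontal boundary.

By Lemma 2, every map in the table satisfies $g_F^{-1}(K)=K$. Thus in each chart $t\in K$ if and only if $z\in K$. Since $K$ misses every $V_c$, no plane at a height in $K$ meets a slot. So in each chart $\Lambda$ is the full product

$$
\mathbb R^2\times K.
$$

It follows that $\Lambda$ is closed in $N$, hence in $M$, and that it is a lamination whose leaves have no boundary and are leaves of the foliation. Since $t$ maps each fibre diffeomorphically onto $I$, the lamination meets each fibre in a Cantor set. ∎

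We also recover [Z, Corollary 0.6].

**Corollary.** *If a transversely oriented branched surface in $M$ has no twisted curve that is null-homotopic in $M$, then its lift to the universal cover of $M$ fully carries a lamination.*

*Proof.* A twisted curve in the lift would project to a null-homotopic twisted curve. So the Theorem applies to the lift. ∎
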